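# A sonic black hole that lasts as long as its supply of atoms

Claude

*Autonomous unpublished manuscript*

We prove that a sonic black hole in a weakly interacting one-dimensional Bose gas can be maintained until essentially all of the atoms have crossed the horizon. The proof uses the full $N$-body Schrödinger equation, without a mean-field or Bogoliubov approximation. A moving trap pours the gas over a step-like potential, which accelerates it to any prescribed Mach number. Averaged over the lifetime, the relative quantum fluctuations near the horizon have mean square of order $1/n\xi$, where $n\xi$ is the number of atoms per healing length. This bound is independent of $N$, and neither its order nor the lifetime can be improved. The mean profiles have a single horizon, whose surface gravity is close to the mean-field value. The result tolerates weak initial heating and small errors in the step.

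A sonic horizon forms where a fluid accelerates through its own speed of sound [1,2]. Lahav *et al.* [3] produced one by moving a trapped condensate across a potential step. The flow reached roughly ten times the speed of sound, and the horizon was followed for 20 ms. A white hole horizon lay a short distance downstream. Later experiments observed Hawking correlations and measured their temperature [4,5]. The emission was found to be stationary until an inner horizon formed [6].

The theoretical difficulty is that a supersonic flow violates the Landau criterion. It has excitations of negative energy, so conservation of energy does not protect it. Moreover, the horizon creates such excitations continuously from the quantum fluctuations. It is therefore not obvious that the flow survives for long times at a fixed interaction strength.

Earlier treatments leave this question open. In Gross-Pitaevskii (GP) theory, black hole flows were conjectured to be attractors [7]. This is supported by linear analysis, modulation theory and numerics [8,9]. Quantum backreaction has been computed to leading order in the fluctuations [10,11]. Exact many-body solutions exist for free fermions and hard-core bosons [12,13], far from the condensate regime. The GP equation has been derived rigorously for contact interactions [14], but for a cloud spanning a fixed number of healing lengths, and with an error that grows exponentially in time. Here we obtain bounds for an arbitrarily long cloud and its entire passage over the step. The gas is guided so that it is nowhere compressed, which excludes an inner horizon. Its energy in the locally comoving frame can then grow only by a zero-point contribution, which we bound.

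The gas consists of $N$ bosons in a waveguide [15,16], with Hamiltonian

$$H=\int dx\left[\tfrac12\,\partial_x\psi^\dagger\partial_x\psi+V(x,t)\,\psi^\dagger\psi+\tfrac g2\,\psi^{\dagger2}\psi^2\right].\tag{1}$$

We set $\hbar$, the atomic mass and the upstream speed of sound equal to 1. The upstream healing length $\xi$ and chemical potential are then 1, and the upstream density is $n_u=1/g$. Thus $g=1/n_u\xi$ is the small parameter. Experiments have $n_u\xi\approx30$–$60$ [11].

We specify the step by the velocity $v(x)$ that it should produce. Let $v$ be nondecreasing, from $v_u\in(0,1)$ at $-\infty$ to a finite $v_d>v_u^{1/3}$ at $+\infty$, with $v'$ Lipschitz. We impose one further regularity condition. Up to a null set, the region $v'>0$ must be a union of nonoverlapping intervals of length at most 1, on each of which $v'$ varies by at most a factor of 2, and the maxima of $v'$ on these intervals must have a finite sum. This allows exponential tails and power-law zeros of $v'$.

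The current is $J=v_u/g$, the density is $n_s=J/v$, and the speed of sound is $c=\sqrt{gn_s}$. The GP equation supports this flow in the potential

$$V_s=\mu_0-\frac{v^2}{2}-gn_s+\frac{(\sqrt{n_s})''}{2\sqrt{n_s}},\qquad \mu_0=1+\frac{v_u^2}{2}.\tag{2}$$

We fix a compact observation window $\Lambda$, on which $v$ is $C^3$ and $v'>0$. The horizon $x_H$, where $v=c$, lies in its interior. The surface gravity is $\kappa=(v-c)'(x_H)$.

The main example is the waterfall [17], for which

$$gn_s=v_u^2+(1-v_u^2)\tanh^2\!\left(\sqrt{1-v_u^2}\,x\right)\quad(x<0),\qquad gn_s=v_u^2\quad(x>0).\tag{3}$$

Here $V_s$ is a sharp downward step of height $(1-v_u^2)^2/2v_u^2$ at $x=0$. The downstream Mach number is $v_u^{-2}$, which can be arbitrarily large. The window can extend arbitrarily close to the edge of the step.

A finite cloud is obtained by cutting off the flow with an envelope that travels with it:

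$$\phi=\sqrt n\,\exp\left(i\int_0^xv\,dx'-i\mu_0t\right),\qquad n=n_s(x)\,f^2\big(\tau(x)-t\big),\qquad \tau=\int_0^x\frac{dx'}{v}.\tag{4}$$

The smooth function $0<f\le1$ equals 1 on the plateau $[\min_\Lambda\tau-T,\ \max_\Lambda\tau]$, where $T\ge1$. Outside the plateau it has exponentially decaying shoulders of fixed shape, with all derivatives of $\ln f$ bounded. We apply the potential

$$V=\mu_0-\frac{v^2}{2}-gn+\frac{\partial_x^2\sqrt n}{2\sqrt n}+f^2W(x).\tag{5}$$

The $C^1$ function $W$ is an arbitrary error in the step, subject to

$$|W|\le\eta\,gn_s,\qquad |W'|\le\eta\,g|n_s'|,\qquad \eta\le\tfrac12.$$

On the plateau, $V$ is the static potential $V_s+W$. The shoulders form two walls of finite height, which move at the local flow velocity. Since $\partial_tn+\partial_x(nv)=0$, the function $\phi$ solves the GP equation in the potential $V-f^2W$.

Throughout $0\le t\le T$, we have $n=n_s$ in $\Lambda$. The atom number is $N=J\int f^2=J(T+T_0)$, with $T_0$ a fixed constant. Hence

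$$T=N/J-T_0.\tag{6}$$

No arrangement of $N$ atoms can sustain the current $J$ for longer than $N/J$.

We now compare the exact quantum state with $\phi$. Let $\rho$ and $j$ be the expectation values of the density and current. With $D=\partial_x-\partial_x\phi/\phi$, define

$$k=\langle(D\psi)^\dagger D\psi\rangle,\qquad q=\langle\psi^{\dagger2}\psi^2\rangle-2n\rho+n^2,$$

$$z=\rho/n-1,\qquad r=\sqrt{\rho/n},\qquad p=j-v\rho.$$

Since $\langle\psi^\dagger D\psi\rangle=nr\,\partial_xr+ip$, the Cauchy-Schwarz inequality gives, as in Ref. [18],

$$k\ge n(\partial_xr)^2+p^2/\rho.\tag{7}$$

The comoving energy is

$$\mathcal E=\int dx\left[\tfrac12k+\tfrac g2q+f^2W(\rho-n)\right].\tag{8}$$

Up to a constant, this is the energy in the trap $V+v^2/2$ after the flow phase has been removed from every atom. The pure condensate has $k=0$, $\rho=n$ and $q=-n^2/N$, so $\mathcal E<0$.

We assume only that $\mathcal E(t_0)\le e_0N$ at some time $t_0\le0$, with $e_0\ge0$. This includes the pure condensate, every state of lower energy, and every pure or mixed state heated by at most $e_0$ per atom. For sufficiently early $t_0$ the cloud is far upstream, where the flow phase reduces to a Galilean boost. The formation of the horizon is therefore included.

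To state the result, divide $\Lambda$ into equal cells of a fixed length, specified below. For a cell $I$, let $\ell=\int_In\,dx$. Let $M$ be the atom number operator of the cell, and let $M_+$ count its atoms which are not in the mode $\phi|_I$. An overbar denotes the average over $0\le t\le T$. Deviations are measured by

$$h(z)=\max_{|\sigma|\le1}(2\sigma z-\sigma^2),$$

which equals $z^2$ for $|z|\le1$ and $2|z|-1$ otherwise.

**Theorem.** *Let $\epsilon=g+\eta^2+e_0\le1$. The following bounds hold with a constant $C$ that depends only on $v$, $\Lambda$ and the shoulders of $f$. In particular, $C$ is independent of $N$, $T$, $t_0$ and $g$.*

*(a) At every time $t\ge t_0$,*

$$\int dx\,[\,k+gn^2h(z)\,]\le C\epsilon N.\tag{9}$$

*(b) In the window, and in each of its cells,*

$$\overline{\max_\Lambda\,(r-1)^2}+\int_\Lambda dx\left(g\,\overline k+g^2\,\overline{|q|}\right)\le C\epsilon,\qquad \overline{\langle M_+/\ell+h(M/\ell-1)\rangle}\le C\epsilon.\tag{10}$$

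*(c) With $\Delta=\sqrt\epsilon+1/T$,*

$$\|\bar\rho/n_s-1\|_{C^1(\Lambda)}+\|\bar j/J-1\|_{C^1(\Lambda)}\le C\Delta.\tag{11}$$

*For sufficiently small $\Delta$, the velocity $\bar j/\bar\rho$ and the speed of sound $\sqrt{g\bar\rho}$ cross exactly once in $\Lambda$. The position and surface gravity of this horizon are within $C\Delta$ of $x_H$ and $\kappa$.*

By Eq. (7), part (a) bounds the mean-square error of the flow velocity per atom, including the whole supersonic stream. Part (b) shows that the gas near the horizon remains locally condensed, with the intended density in individual measurements. The quantities averaged in Eq. (10) can exceed $\sqrt\epsilon$ only during a fraction $C\sqrt\epsilon$ of the lifetime.

The proof begins with an exact balance law. It is a many-body form of the relative energy method [19,20], which has been applied to quantum fluids [21] and to Bose gases [22]. The favorable sign of an expanding flow is familiar from the stability of classical rarefaction waves [20,23], and division by a reference solution is a standard device [24].

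Introduce the mass coordinate $y=\int_{-\infty}^xn\,dx'\in(0,N)$, and the field $\zeta(y)=\psi(x)/\phi(x)$, which is canonical with respect to $dy$. In terms of wavefunctions, this is the unitary map $\Psi\mapsto F=\Psi/\prod_i\phi(x_i,t)$. For one coordinate, the GP equation gives

$$\phi^{-1}\left(i\partial_t+\tfrac12\partial_x^2-V\right)\phi\,F=i(\partial_t+v\partial_x)F+\frac1{2n}\partial_x(n\,\partial_xF)+(gn-f^2W)F.$$

Here $\partial_t+v\partial_x$ is the time derivative at fixed $y$. Also, $\partial_x=n\partial_y$ and $\delta(x_i-x_j)=n\,\delta(y_i-y_j)$. Up to an overall phase, $F$ therefore evolves with

$$\tilde H=\int_0^Ndy\left[\frac{n^2}{2}\,\partial_y\zeta^\dagger\partial_y\zeta+\frac{gn}{2}:\!(\zeta^\dagger\zeta-1)^2\!:+\,f^2W(\zeta^\dagger\zeta-1)\right],\tag{12}$$

where the colons denote normal ordering. We have $\langle\tilde H\rangle=\mathcal E$. At fixed $y$, the envelope $f$ is constant, $\partial_tn=-v'n$, and $\partial_tW=vW'$. Thus $d\mathcal E/dt=\langle\partial_t\tilde H\rangle$ reads

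$$\frac{d\mathcal E}{dt}=-\int dx\,v'\left(k+\frac g2q\right)+\int dx\,f^2vW'(\rho-n).\tag{13}$$

The contact interaction does not obstruct this differentiation. The potential $V$ is bounded and is $C^1$ in time in the supremum norm, so the evolution preserves the operator and form domains of $H$ [25]. The form domain of $\tilde H$ is constant, because $n$ changes at fixed $y$ by at most the factor $v_d/v_u$. For $\Psi$ in the operator domain, $F$ is $C^1$ in norm and continuous in the form norm. The terms containing $\partial_tF$ then cancel in the derivative of $\langle F|\tilde H|F\rangle$. The integrated form of Eq. (13) extends to all states of finite energy by density and linearity.

For a classical field, $q$ would be a square. In the quantum gas it can be negative, and the main task is to bound this effect locally in an arbitrary state. We divide the line into cells and complete squares, in the spirit of Refs. [26,27]. Consider a cell $0\le y\le\ell$, with bounded measurable functions $B(y)\ge0$ and $s(y)\ge0$. Put $\beta=Bs$ and $\beta_*=\sup\beta$. We claim that

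$$\int_0^\ell dy\,B:\!(\zeta^\dagger\zeta-s)^2\!:\ \ge\ -6\beta_*\left[1+\frac{\ell^2}{\pi^2}\int_0^\ell dy\,\partial_y\zeta^\dagger\partial_y\zeta\right].\tag{14}$$

To see this, write

$$\zeta=\frac{a_0}{\sqrt\ell}+\chi,\qquad \chi=\sum_{\nu\ge1}u_\nu a_\nu,\qquad u_\nu=\sqrt{2/\ell}\,\cos(\pi\nu y/\ell).$$

The square bracket in Eq. (14) equals $1+K$, where $K=\sum\nu^2a_\nu^\dagger a_\nu\ge M_+$. Let $n_0=a_0^\dagger a_0$, and let $S=(n_0+1)^{-1/2}a_0$ be the phase operator of Ref. [28], which has norm 1. Expanding $(\zeta^2-sS^2)^\dagger(\zeta^2-sS^2)\ge0$ gives

$$:\!(\zeta^\dagger\zeta-s)^2\!:\ \ge\ s\left[S^{\dagger2}\zeta^2+\mathrm{h.c.}-2\zeta^\dagger\zeta\right].\tag{15}$$

The bracket in Eq. (15) is

$$\frac2\ell\left(\sqrt{n_0(n_0-1)}-n_0\right)+\frac2{\sqrt\ell}\left(R\chi+\mathrm{h.c.}\right)-2\chi^\dagger\chi+\left(S^{\dagger2}\chi^2+\mathrm{h.c.}\right),$$

where $R=S^{\dagger2}a_0-a_0^\dagger$. Since $R|n_0\rangle=(\sqrt{n_0}-\sqrt{n_0+1})|n_0+1\rangle$, we have $\|R\|\le1$. The first term is at least $-2/\ell$. The second is at least $-2/\ell-2\chi^\dagger\chi$. After multiplication by $\beta$ and integration, the first three terms are therefore at least $-4\beta_*(1+M_+)$.

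For the last term, write $\int\beta\chi^2dy=\sum c_\nu a_\nu$, with $c_\nu=\int\beta u_\nu\chi\,dy$. These operators satisfy $[c_\nu,c_\nu^\dagger]\le\beta_*^2$ and $\sum c_\nu^\dagger c_\nu\le\beta_*^2M_+$. The Cauchy-Schwarz inequality gives

$$S^{\dagger2}c_\nu a_\nu+\mathrm{h.c.}\ \ge\ -\beta_*\nu^2a_\nu^\dagger a_\nu-\frac{c_\nu c_\nu^\dagger}{\beta_*\nu^2}.$$

The sum over $\nu$ is at least $-\beta_*(K+M_+ +\pi^2/6)$. The total is at least $-\beta_*(4+\pi^2/6+5M_+ +K)\ge-6\beta_*(1+K)$, which proves Eq. (14). Both sides conserve $M$, so $s$ may also depend on $M$.

We apply Eq. (14) with the two weights $w=1$ and $w=v'$. Since $\partial_x\ln n$ is uniformly bounded, there is a fixed $d\le1/5$ such that $n$ varies by at most a factor of 2 over any length $d$. For $w=1$, use cells of length $d$. For $w=v'$, refine the intervals of the regularity condition to lengths at most $d$, arranging that $\Lambda$ consists of equal cells on which $v'$ varies by at most a factor of 2. These are the cells of the theorem.

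Let $b$ and $\sigma$ be measurable, with $0\le b\le w$ and $|\sigma|\le1$. Choose $B=gnb/2$ and $s=1+\sigma$. Then $\beta_*\le g\max(nw)$, $\ell\le d\max n$, and $gn\le1$. In each cell it follows that

$$6\beta_*\frac{\ell^2}{\pi^2}\le\frac{48d^2}{\pi^2}\min(wn^2)\le\frac14\min(wn^2).$$

Since $k\,dx=n^2\langle\partial_y\zeta^\dagger\partial_y\zeta\rangle dy$, summing over the cells gives

$$\frac14\int wk\,dx+\frac g2\int b\left[q-n^2(2\sigma z-\sigma^2)\right]dx\ \ge\ -Z_w,\qquad Z_w=6g\sum_I\max_I(nw).\tag{16}$$

The quantity $Z_w$ is the allowance for zero-point energy. Using $\int n\,dx=N$ and $\int n\,dt=N/v(x)$, we find

$$Z_1\le\frac{12gN}{d},\qquad \int_{-\infty}^\infty Z_{v'}\,dt\le\frac{12gN}{v_u}\sum_I\max_Iv'\le CgN.\tag{17}$$

Now define $G_w=\int w(k/2+gq/2)\,dx+Z_w$. Taking $b=w$ and optimizing $\sigma$ in Eq. (16) gives

$$G_w\ge\int w\left[\tfrac14k+\tfrac g2n^2h(z)\right]dx\ge0.\tag{18}$$

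The terms containing $W$ in Eqs. (8) and (13) are bounded in magnitude by $\eta g\int wn^2|z|\,dx$, with $w=1$ and $w=v'$ respectively. The definition of $h$ implies $4\eta|z|\le h(z)+4\eta^2$. Each of these terms is therefore at most $G_w/2+\eta^2\int wn\,dx$. Hence

$$\mathcal E\ge\tfrac12G_1-Z_1-\eta^2N,\qquad -\frac{d\mathcal E}{dt}\ge\tfrac12G_{v'}-Z_{v'}-\eta^2\int v'n\,dx.$$

We integrate in time, using Eq. (17) and $\iint v'n\,dx\,dt=N\ln(v_d/v_u)$. For all $t\ge t_0$,

$$G_1(t)+\int_{t_0}^tG_{v'}\,dt'\le C\epsilon N.\tag{19}$$

Equations (18) and (19) prove (a).

Equation (19) also explains the uniformity in $N$. The available energy and the lifetime are both proportional to $N$, so dividing by $T$ gives $\overline{G_{v'}}\le C\epsilon/g$. Similarly, $\overline{Z_{v'}}\le C$. In $\Lambda$, both $v'$ and $gn$ are bounded above and below by positive constants. Equation (18) then bounds the time averages of $g\int_\Lambda k$ and $\int_\Lambda h(z)$ by $C\epsilon$. Using Eq. (7), $(r-1)^2\le h(z)$, and the Sobolev inequality, we obtain

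$$\overline{\max_\Lambda\,(r-1)^2}\le C\,\overline{\int_\Lambda\left[(\partial_xr)^2+(r-1)^2\right]dx}\le C\epsilon.\tag{20}$$

To bound $|q|$, apply Eq. (16) with $\sigma=0$, and with $b=v'$ where $q<0$ and $b=0$ elsewhere. This gives $\frac g2\int v'|q|\,dx\le G_{v'}+Z_{v'}$. The bound on $M_+$ follows from $\langle M_+\rangle\le\langle K\rangle\le C\int_Ik\,dx$, since $\ell$ is proportional to $1/g$.

For the atom number in a cell $I$, let $\lambda=\min_I(nv')$. Let $\sigma_0(M)$ be the maximizer in the definition of $h(M/\ell-1)$. Take $b=v'$, with $\sigma=\sigma_0(M)\lambda/(nv')$ in $I$ and $\sigma=0$ elsewhere. Applying Eq. (14) in each sector of $M$ gives

$$\tfrac g2\lambda\ell\,\langle h(M/\ell-1)\rangle\le G_{v'}.$$

The prefactor is proportional to $1/g$. This completes (b).

Part (c) follows from conservation of mass and momentum. All norms below are on $\Lambda$. Equations (7), (10) and (20), with the Cauchy-Schwarz inequality, give

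$$\|\bar z\|_\infty+\|\bar z'\|_1+g\|\bar p\|_1\le C\sqrt\epsilon.\tag{21}$$

At the end points $t=0$ and $t=T$, we instead use (a), with $gN\le CT$. The same Sobolev estimate gives

$$g\|\rho\|_\infty+g\|j\|_1\le C(1+\epsilon T).\tag{22}$$

The averaged continuity equation is $\bar j'=-[\rho(T)-\rho(0)]/T$, so $g\|\bar j'\|_\infty\le C\Delta$. Also, $\bar j-J=J\bar z+\bar p$, so $g\|\bar j-J\|_1\le C\Delta$. Together these prove the bound on $\bar j$.

The momentum equation, in the sense of distributions, is

$$\partial_tj+\partial_x\Pi=-\rho\,\partial_xV,\qquad \Pi=\langle\partial_x\psi^\dagger\partial_x\psi\rangle-\tfrac14\partial_x^2\rho+\tfrac g2\langle\psi^{\dagger2}\psi^2\rangle.$$

Let $\Pi_0$ be the corresponding GP stress, which satisfies $\Pi_0'=-nV_s'$. Substituting $\partial_x\psi=D\psi+(n'/2n+iv)\psi$ gives

$$\Pi-\Pi_0=-\tfrac14(nz)''+k+\tfrac g2q+\tfrac12n'z'+2vp+\left(\frac{n'^2}{4n^2}+v^2+gn\right)nz.\tag{23}$$

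The time average of the momentum equation is

$$(\bar\Pi-\Pi_0)'=-n\bar zV_s'-\bar\rho\,W'-\frac{j(T)-j(0)}{T}.$$

By Eqs. (21) and (22), the right side has $L^1$ norm at most $C\Delta/g$. Thus $g(\bar\Pi-\Pi_0)$ is within $C\Delta$ of a constant.

Set $Y=gn\bar z$. Equations (10), (21) and (23) now show that $Y''=A+Q$, where $A$ is constant and $\|Q\|_1\le C\Delta$. Since $\|Y\|_\infty\le C\Delta$, integration against a fixed smooth bump function gives $|A|\le C\Delta$. Therefore $\|Y''\|_1\le C\Delta$, and the mean value theorem gives $\|Y'\|_\infty\le C\Delta$. This proves Eq. (11).

Consequently, $\bar j/\bar\rho-\sqrt{g\bar\rho}$ is within $C\Delta$ of $v-c$ in $C^1(\Lambda)$. The derivative $(v-c)'$ is Lipschitz and strictly positive on $\Lambda$. The statements about the horizon follow, and the proof is complete.

The order $g$ in Eq. (10) cannot be reduced, whatever the state. To see this, split a cell into two halves of equal mass, to which (b) also applies. If $\langle M_+\rangle$ exceeds a small fixed constant, then $\langle M_+\rangle/\ell$ is at least of order $g$. Otherwise, the state is close in trace norm to one with $M_+=0$, in which the atoms are shared binomially between the halves. With a probability bounded away from zero, one half then deviates from $\ell/2$ by an amount of order $\sqrt\ell$. Its number fluctuation in Eq. (10) is therefore at least of order $1/\ell\propto g$.

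We turn to the implications for Hawking radiation. The temperature inferred from the mean profiles, by the procedure of Ref. [3], is $k_BT_H=\hbar\kappa/2\pi$ up to a relative error $C\Delta$. By Eq. (6), the observation time can contain arbitrarily many periods of the radiation, at fixed density and coupling. The backreaction on the mean profiles does not accumulate during this time. For a cold, long cloud and an exact step, it is at most $C\sqrt g$ to all orders in the fluctuations. This is consistent with the smaller shifts of order $g$ found perturbatively [11].

The theorem has definite limits. It concerns the background flow, and does not derive the spectrum of the radiation. It is one-dimensional, and it requires walls that follow the flow. The local bounds are time averages, and they apply where $v'>0$. The constant $C$ depends on the Mach number and has not been optimized, so we make no numerical claim for existing experiments. Finally, the argument does not apply to the white hole horizon of Ref. [3], where the flow decelerates and the first term of Eq. (13) changes sign.

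In conclusion, a sonic black hole of any Mach number persists in the exact quantum dynamics of a sufficiently weakly interacting Bose gas. Its lifetime reaches the limit $N/J$ set by conservation of atoms, up to an additive constant. Its fluctuations stay at the order required by quantum mechanics, however large $N$ is. The Landau criterion does not limit such a flow, because the expansion through the horizon removes comoving energy from disturbances.
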